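\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath}
\newcommand{\St}{\mathrm{St}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\gd}{\dot{\gamma}}

\begin{document}

\title{A Critical Size Ratio for Fluid Induced Segregation in Sheared Particle Mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically a bidisperse system of hard particles coupled by Stokes drag to a sheared liquid. Within the kinetic description by independent pair encounters, we show that bands of big and small particles arise from a linear instability of the uniform mixture, and we find its threshold. For disks with vanishing viscous length, the mixture is stable at all wavelengths and compositions if and only if the ratio of radii is at most $2.80\ldots$, a number fixed by a cubic equation. For spheres, long waves become unstable at a ratio of about $2.13$. The compositions unstable to long waves are given in closed form, and stationary banded solutions branch off the uniform state. For disks with inertia, we prove that the instability survives at small viscous length and disappears at large viscous length, and we find the asymptotic form of its threshold at large size ratio. Away from the center line, Poiseuille flow has the same long-wave threshold as simple shear.
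\end{abstract}

\maketitle

\section{Introduction}

A sheared mixture of big and small particles can unmix even without gravity or a gradient of the shear rate. Santra, Schwarzer and Herrmann~\cite{Santra} saw this in simulations of disks subject to Stokes drag. At a size ratio of 4, bands formed when the viscous length, the distance over which a deflected particle relaxes to the flow, was small. Their explanation was qualitative, and they left open the role of the size ratio and the behavior in three dimensions. Recent simulations of granular shear flow report layers of big grains above a size ratio of about $2.7$~\cite{DFD}.

Dilute suspensions are commonly described through the displacements caused by pair encounters~\cite{daCunha}. Zurita-Gotor {\it et al.}~\cite{Zurita} analyzed the stability of the resulting master equation for equal particles. They found layering only when walls produce enough swapping trajectories. Reboucas {\it et al.}~\cite{Reboucas} derived the coupled fluxes of a polydisperse suspension and obtained segregation near the center of a channel, where the shear rate vanishes. The Boltzmann theory of sheared inertial mixtures in Ref.~\cite{Takada} treats the rheology of the uniform state. For two species driven in different directions, lanes have been traced to the lateral kicks that one species gives the other~\cite{Klymko}, and Bacik {\it et al.}~\cite{Bacik} computed their growth rate from the collision law. To our knowledge, no segregation threshold has been derived for particles that differ only in size and follow the same uniform shear flow.

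In this paper, we derive this threshold for the model of Ref.~\cite{Santra}. We take over the master equation and the method of linear analysis from Refs.~\cite{Zurita,Reboucas,Bacik}. As in those works, successive encounters are \emph{assumed} to be independent. Our results are exact statements about the two-particle problem and about the kinetic equation that follows from this assumption. They contain no adjustable parameter.

\section{The model}

We consider smooth hard disks ($d=2$) or spheres ($d=3$) of two radii $r_1\le r_2$, with size ratio $\lambda\equiv r_2/r_1$ and contact distances $R_{ij}\equiv r_i+r_j$. We write $R$ for $R_{12}$. The liquid has the velocity $\gd y\,{\bf e}_x$, with $\gd>0$, and exerts the force $-\xi_i({\bf v}-\gd y\,{\bf e}_x)$ on a particle, where $\xi_i=6\pi\eta r_i$. Impacts have a restitution coefficient $0<e\le1$.

Inertia is measured by the Stokes numbers
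\begin{equation}
\St_i\equiv(1+e)\gd\tau_i,\qquad \tau_i\equiv m_i/\xi_i,\qquad \St\equiv\St_1 .
\end{equation}
We keep inertia only for disks, with $m_i\propto r_i^2$, so that $\St_2=\lambda\St$. The viscous length $\zeta$ of Ref.~\cite{Santra} is related to $\St$ by $\St=(1+e)(1+\lambda^{-2})\zeta/R$. By $\St=0$ we mean overdamped motion.

Let ${\bf z}$ denote the $d-1$ coordinates transverse to the flow. Two particles that move with the liquid collide if their offset ${\bf b}={\bf z}_i-{\bf z}_j$ has a modulus $b<R_{ij}$. When they have relaxed to the flow again, the offset has become ${\bf b}+{\bf\Delta}$, where ${\bf\Delta}=\Delta_{ij}(b)\,{\bf b}/b$. The contact forces cancel in the sum of the two equations of motion, so $m_i\dot{\bf z}_i+\xi_i{\bf z}_i+m_j\dot{\bf z}_j+\xi_j{\bf z}_j$ is conserved. Whatever the inertia, particle $i$ is therefore displaced by
\begin{equation}
p_{ij}{\bf\Delta},\qquad p_{ij}\equiv r_j/R_{ij}.
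\end{equation}
For $\St=0$ the particles slide over each other. The contact force is central, so the offset keeps its direction, and the pair separates when its two centers have the same $x$. Hence
\begin{equation}\label{e:over}
\Delta_{ij}(b)=R_{ij}-b\qquad(\St=0).
\end{equation}

Encounters with offset ${\bf b}$ occur at a rate proportional to $\gd|b_y|$. If they are independent, number densities $n_i({\bf z},t)$ that are uniform along the flow obey
\begin{equation}\label{e:kin}
\partial_t n_i({\bf z})=\gd\sum_j\int_{b<R_{ij}}\!d{\bf b}\,|b_y|
\bigl[n_i({\bf z}-p_{ij}{\bf\Delta})\,n_j({\bf z}-p_{ij}{\bf\Delta}-{\bf b})-n_i({\bf z})\,n_j({\bf z}-{\bf b})\bigr].
\end{equation}
This equation is meant for small concentration at fixed $\St$ and $\lambda$, where particles relax between encounters (the quenched state of Ref.~\cite{Tsao}). It neglects correlations, including those due to repeated meetings of the same pair.

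\section{Results of the shear flow case}

Constant densities $N_1,N_2>0$ solve Eq.~(\ref{e:kin}). We insert $n_i=N_i(1+h_ie^{i{\bf k}\cdot{\bf z}})$, linearize, and use the symmetry ${\bf b}\to-{\bf b}$. This gives $\dot h=-\gd Lh$ with
\begin{equation}\label{e:L}
L=\begin{pmatrix}N_1M_1+N_2A_{12}&N_2B_{12}\\ N_1B_{21}&N_2M_2+N_1A_{21}\end{pmatrix},
\end{equation}
where $M_i\equiv A_{ii}+B_{ii}$ and
\begin{align}
A_{ij}&\equiv\int d{\bf b}\,|b_y|\,\bigl[1-\cos(p_{ij}{\bf k}\cdot{\bf\Delta})\bigr],\\
B_{ij}&\equiv\int d{\bf b}\,|b_y|\,\bigl[\cos({\bf k}\cdot{\bf b})-\cos\bigl({\bf k}\cdot({\bf b}+p_{ij}{\bf\Delta})\bigr)\bigr].
\end{align}
If $M_1,M_2>0$, the trace of $L$ is positive, and stability is decided by the sign of
\begin{equation}\label{e:det}
\det L=N_1^2M_1A_{21}+N_2^2M_2A_{12}+N_1N_2\,(M_1M_2+A_{12}A_{21}-B_{12}B_{21}).
\end{equation}
We minimize $\det L/N_1N_2$ over the composition. A given wave then decays at every composition if and only if
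\begin{equation}\label{e:stab}
B_{12}B_{21}<\bigl(\sqrt{M_1M_2}+\sqrt{A_{12}A_{21}}\bigr)^2 .
\end{equation}

Let us first look at long waves. We define
\begin{equation}
I_{ij}\equiv\int_0^{R_{ij}}\!b^{d-1}\Delta_{ij}^2\,db,\qquad
J_{ij}\equiv\int_0^{R_{ij}}\!b^{d}\Delta_{ij}\,db,\qquad
K_i\equiv\tfrac12I_{ii}+J_{ii},
\end{equation}
and abbreviate $I=I_{12}$, $J=J_{12}$, $K=\sqrt{K_1K_2}$ and $P=p_{12}p_{21}$. Expansion of the cosines gives, up to terms of order $k^4$,
\begin{equation}\label{e:small}
A_{ij}=\omega p_{ij}^2I_{ij},\qquad B_{ij}=\omega(p_{ij}^2I_{ij}+2p_{ij}J_{ij}),\qquad M_i=\omega K_i ,
\end{equation}
with $\omega=k^2$ for disks and $\omega=(4k_y^2+2k_z^2)/3$ for spheres. Thus $L\simeq\omega D$, where $\gd D$ is a matrix of diffusivities. Since $p_{12}+p_{21}=1$,
\begin{equation}\label{e:detD}
\frac{\det D}{N_1N_2}=PIK\Bigl(X+\frac1X\Bigr)+K^2-2PJ(I+2J),\qquad
X\equiv\frac{N_1p_{21}\sqrt{K_1}}{N_2p_{12}\sqrt{K_2}} .
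\end{equation}
The most unstable composition is $X=1$. There $\det D$ is negative if and only if
\begin{equation}\label{e:crit}
2PI(J-K)+4PJ^2>K^2 .
\end{equation}

The mechanism can be read off from these expressions. The term $2p_{ij}J_{ij}$ in Eq.~(\ref{e:small}) is a drift: a particle is kicked more often from the side where its partners are denser. An excess of big particles therefore drives the small ones away, and these in turn push big particles toward the excess. Encounters between equal particles, measured by $K$, smooth each density and oppose this feedback. As $\lambda$ grows, $J\sim R^{d+2}$ outgrows $K\sim(r_1r_2)^{(d+2)/2}$ and the feedback wins. The off-diagonal elements of $D$ are positive, so $h_1$ and $h_2$ have opposite signs in the growing mode. This is a segregation by cross diffusion, of the general kind known from population dynamics~\cite{SKT}.

For $\St=0$ everything is explicit. Equation~(\ref{e:over}) yields
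\[
I_{ij}=\frac{2R_{ij}^{d+2}}{d(d+1)(d+2)},\qquad J_{ij}=\frac d2I_{ij},\qquad K_i=\frac{d+1}2I_{ii}.
\]
Let $w\equiv(r_1+r_2)/2\sqrt{r_1r_2}$ be the ratio of the arithmetic to the geometric mean of the radii. Then $P=1/4w^2$ and $K=\frac12(d+1)Iw^{-d-2}$. Dividing Eq.~(\ref{e:detD}) by $2PIK$, we arrive at our central result.

\medskip\noindent
(A) {\it For $\St=0$, sufficiently long waves grow if
\begin{equation}\label{e:main}
\frac12\Bigl(X+\frac1X\Bigr)<d\,w^{d+2}-(d+1)\,w^{-d},\qquad X=\frac{N_1}{N_2}\,\lambda^{-(d+4)/2},
\end{equation}
and they decay if the inequality is reversed.}
\medskip

The right-hand side increases with $\lambda$, starting from $-1$ at $\lambda=1$. Compositions that satisfy (\ref{e:main}) exist exactly when it exceeds 1, that is, for $\lambda>\lambda_c$, where
\begin{align}
d=2:&\quad 2w_c^6-w_c^2-3=0,& \lambda_c&\approx2.80,\\
d=3:&\quad 3w_c^8-w_c^3-4=0,& \lambda_c&\approx2.13,
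\end{align}
and $\sqrt{\lambda_c}=w_c+\sqrt{w_c^2-1}$. Neither the shear rate nor the total concentration enters. For spheres, bands stacked along the vorticity direction have the same threshold as bands stacked along the gradient, and they grow half as fast at equal small $k$.

A long-wave criterion does not exclude layering on the scale of a particle, which is the instability found in Ref.~\cite{Zurita}. For disks with $\St=0$ we have, at any $k$,
\begin{align}
A_{ij}&=R_{ij}^2\bigl[1-\sinc^2(kr_j/2)\bigr],\qquad M_i=4H(kr_i)/k^2,\nonumber\\
B_{ij}&=2R_{ij}^2\int_0^1u\,\bigl[\cos(kR_{ij}u)-\cos k(r_j+r_iu)\bigr]\,du,\label{e:allk}
\end{align}
where $\sinc z\equiv\sin z/z$ and $H(z)\equiv z^2-z\sin2z-(1-\cos z)(1-3\cos z)$. In App.~\ref{a:short} we show that these functions satisfy (\ref{e:stab}) whenever $\lambda\le\lambda_c$. The threshold is therefore sharp.

\medskip\noindent
(B) {\it For disks with $\St=0$, every wave $k\ne0$ decays at every composition if and only if $\lambda\le\lambda_c$.}
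\medskip

As $k\to\infty$, $B_{ij}$ vanishes and $L$ tends to a positive diagonal matrix. Short waves are thus always damped, and an unstable mixture has a fastest-growing wavelength. Since $L$ is linear in the densities, this wavelength depends only on the radii and the composition.

The instability is not an artifact of the linearization. The right-hand side of Eq.~(\ref{e:kin}) is a bounded quadratic map on continuous periodic functions, so a growing mode implies nonlinear instability (Ref.~\cite{Henry}, Sec.~5.1). In App.~\ref{a:bands} we also construct stationary bands.

\medskip\noindent
(C) {\it Let $\St=0$, $\lambda>\lambda_c$ and $d=2$ or $3$. For all sufficiently large periods in $y$, with at most countably many exceptions, a branch of positive, stationary, periodic solutions of Eq.~(\ref{e:kin}) bifurcates from the uniform state near each end of the interval (\ref{e:main}). Close to the bifurcation, the two densities are modulated in antiphase.}
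\medskip

We now turn to the viscous length. With inertia, an encounter may consist of many impacts, and we have no closed form for $\Delta_{ij}$. We can, however, bound it at every Stokes number. For disks with $r_i\le r_j$ and $u\equiv b/R_{ij}$, App.~\ref{a:pair} gives
\begin{equation}\label{e:bounds}
\max\bigl\{1-u,\ \kappa\,\St_i\,u^2\sqrt{1-u^2}\bigr\}\le\frac{\Delta_{ij}}{R_{ij}}
\le\min\bigl\{\kappa\,[C(\St_i)-u],\ C(\St_j)-u\bigr\},
\end{equation}
where $\kappa\equiv r_jR_{ij}/(r_i^2+r_j^2)$ and
\begin{equation}
C(S)\equiv\max_{0\le v\le1}\Bigl[v+S\sqrt{1-v^2}\,\max\Bigl(v^2,\frac1{1+e}\Bigr)\Bigr]\le\sqrt{1+S^2}.
\end{equation}
As $\St\to0$, the bounds close uniformly on Eq.~(\ref{e:over}). This proves the first part of the following statement. The other two parts are proved in App.~\ref{a:large}.

\medskip\noindent
(D) {\it Consider disks with a fixed $e>0$.
(i) A mixture that satisfies (\ref{e:main}) remains unstable for all sufficiently small $\St$.
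(ii) For each $\lambda$ there is a Stokes number above which every wave $k\neq0$ decays at every composition.
(iii) Let
\begin{equation}\label{e:Stc}
\St_c=\frac{3\pi}{160}\,\lambda
\end{equation}
and $\epsilon>0$. If $\lambda$ is large enough, some composition is unstable to long waves whenever $\St<(1-\epsilon)\St_c$, and none is when $\St>(1+\epsilon)\St_c$.}
\medskip

Parts (i) and (ii) derive the criterion proposed in Ref.~\cite{Santra}. Results (B) and (D)(iii) show its limits. A small viscous length is not sufficient, since the size ratio must also be large enough. Nor is the critical viscous length always of the order of a particle size, since $\zeta/R$ at threshold grows in proportion to $\lambda$.

Let us compare with the simulations of Ref.~\cite{Santra}, which used $\lambda=4$ and $N_1/N_2=20$. For this size ratio, (\ref{e:main}) gives the unstable interval $11.1<N_1/N_2<368$. With masses proportional to the area, the two runs shown there, $\eta=0.01$ and $\eta=0.001$, have $\St\approx0.084$ and $0.84$. The bounds (\ref{e:bounds}) suffice to show that long waves grow in the first case and decay in the second (App.~\ref{a:runs}). The first run segregated and the second did not.

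For the same mixture at $\St=0$, Eqs.~(\ref{e:L}) and (\ref{e:allk}) give the growth rates $1.8$, $3.0$, $3.9$, $3.0$ and $-2.4$, in units of $\gd N_2r_1^2$, at $kr_1=0.3$, $0.4$, $0.5$, $0.6$ and $0.7$. The peak corresponds to a period of about $1.6$ big diameters. At the simulated area fraction of $0.6$, the amplitude would grow by one $e$-fold in a strain of about 50. The snapshots of band formation in Ref.~\cite{Santra} span strains from 20 to 220. That area fraction is far from dilute, so the agreement is only indicative.

\section{Poiseuille flow}

We now let overdamped disks move in a parabolic profile, with local shear rate $\gd(y)\propto y$, at a distance $|y|\gg R$ from the center line and away from the walls. The relative velocity of the liquid at two particles is exactly $\gd(\bar y)b_y$, where $\bar y$ is their midpoint. The law (\ref{e:over}) does not involve the shear rate and remains valid.

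In terms of $\tilde n_i\equiv|\gd(y)|^{1/2}n_i$, the rate of encounters is
\begin{equation}
|\gd(\bar y)\,b_y|\,n_in_j=|b_y|\,\tilde n_i\tilde n_j\,\bigl(1-b_y^2/4\bar y^2\bigr)^{-1/2}.
\end{equation}
The last factor is $1+O(R^2/y^2)$. When it is dropped, $|\gd|^{-1/2}\partial_t\tilde n_i$ equals the right-hand side of Eq.~(\ref{e:kin}) for the densities $\tilde n_i$ at unit shear rate. Constant $\tilde n_i$ are therefore stationary. This recovers the profile $n_i\propto|\gd|^{-1/2}$ of Ref.~\cite{Reboucas}, in which particles gather where the shear is weak.

Long-wave perturbations of this profile obey
\begin{equation}
\partial_th=|\gd(y)|^{1/2}D\,\partial_y^2h ,
\end{equation}
where $D$ is the same constant matrix as before, evaluated at $N_i=\tilde n_i$. It has a negative eigenvalue exactly under condition (\ref{e:main}). To this order the threshold is that of simple shear, while the local growth rate falls off as $|y|^{1/2}$ toward the center. This is consistent with the suppression of segregation in zones of low shear reported in Ref.~\cite{Santra}.

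\section{Conclusion}

We have shown that independent pair encounters suffice to segregate a sheared mixture by size. The uniform state loses stability through cross diffusion. At vanishing viscous length this happens above a critical size ratio, which is $2.80$ for disks and, for long waves, $2.13$ for spheres. For disks, enough inertia restores stability at all wavelengths.

Several questions remain open. We have not derived Eq.~(\ref{e:kin}) from the many-particle dynamics, and correlations may shift the thresholds. The model contains no hydrodynamic interactions between particles. It also differs from the granular flows of Ref.~\cite{DFD}, so the closeness of the ratio found there to ours is not a test of the theory. We have not excluded short-wave instabilities of spheres below $\lambda_c$, nor determined the stability of the stationary bands. Simulations of dilute mixtures with $X=1$ on both sides of $\lambda_c$ would test the predictions directly.

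\appendix

\section{Displacement in one encounter}
\label{a:pair}

In this appendix $R$ stands for $R_{ij}$. Let ${\bf q}$ point from the lower disk to the upper one, so that initially $q_y=b>0$ and $q_x<0$. At a contact, which may be an impact or a phase of sliding, we put ${\bf n}={\bf q}/R$.

While $q_y>0$, contacts push the upper disk up and the lower disk down. Drag cannot reverse a transverse velocity. Hence the upper disk never descends, the lower one never rises, and $V\equiv\dot q_y\ge0$. The disks can pass each other only when $q_y\ge R$, so all contacts have $n_x\le0$. They do pass in a finite time. Indeed, as long as $q_y<R$ the transverse impulse stays bounded. The longitudinal impulse is at most $R/b$ times as large, and so it cannot prevent the shear from carrying $q_x$ through zero. Thus $\Delta\ge R-b$.

Let $\Pi$ be the total transverse impulse. Each disk is finally displaced by $\Pi$ divided by its drag coefficient, so $\Delta=\Pi\,(1/\xi_i+1/\xi_j)$. The first impact has $n_y=u$ and contributes $(1+e)\mu\gd Ru^2\sqrt{1-u^2}$ to $\Pi$, where $\mu$ is the reduced mass. Later contacts can only add to this. Since $(1+e)\mu\gd(1/\xi_i+1/\xi_j)=\kappa\St_i$, the lower bound in (\ref{e:bounds}) follows.

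For the upper bound, note that the excess velocity $U=\dot x-\gd y$ of the upper disk obeys $m\dot U=-\xi U-m\gd\dot y+F_x$. The last two terms are never positive, so $U\le0$. In the same way $U\ge0$ for the lower disk. Therefore $\dot q_x\le\gd q_y$. Just before an impact, the speed of approach satisfies
\[
0\le|n_x|\dot q_x-n_yV\le n_y\,(\gd R|n_x|-V),
\]
which gives $V\le\gd R|n_x|$. The same holds during sliding. The velocity after an impact is at most $V+(1+e)n_y^2(\gd R|n_x|-V)$. This is linear in $V$, so after any contact
\begin{equation}\label{e:V}
V\le\gd R|n_x|\max\{1,(1+e)n_y^2\}.
\end{equation}
By continuity the bound extends to accumulation points of impacts.

Let $v_i$ and $v_j$ be the transverse speeds after the last contact, so that $v_i+v_j=V$. The disks then coast, and
\[
\Delta=Rn_y-b+\tau_iv_i+\tau_jv_j .
\]
Using $\tau_i\le\tau_j$ and (\ref{e:V}), we get $\Delta/R\le C(\St_j)-u$. Alternatively, we write the last two terms as $\tau_iV+(1-r_i/r_j)\tau_jv_j$. The distance $\tau_jv_j$ is at most the whole displacement $r_i\Delta/R$ of disk $j$. Solving for $\Delta$ gives $\Delta/R\le\kappa[C(\St_i)-u]$.

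Finally, let $u$ lie in a compact subset of $(0,1)$ and let $\St$ be large. After the first impact, both $V$ and the relative velocity along the first normal are positive and of order $\gd R$, because $e>0$. Hence $q_y$ exceeds $R$ after a time of order $1/\gd$. During this time drag changes the velocities only by $O(\gd R/\St)$, so the disks keep receding and there is no second contact. Thus
\begin{equation}\label{e:single}
\Delta=\kappa\,\St_i\,R\,f(u),\qquad f(u)\equiv u^2\sqrt{1-u^2},
\end{equation}
on that subset, for all $\St$ above a value that does not depend on $\lambda$.

\section{Short waves below the critical size ratio}
\label{a:short}

We prove (\ref{e:stab}) for disks with $\St=0$, $\lambda\le\lambda_c$ and $k>0$. We set $R=1$, $r=r_1$ and $\rho=r_2$. Then $P=r\rho$ lies between $P_c=0.19385\ldots$ and $1/4$, so that $r>0.263$ and $\rho<0.737$. We may assume $B_{12}B_{21}>0$. We have to show that $\sqrt{B_{12}B_{21}}$ is less than $Y\equiv\sqrt{M_1M_2}+\sqrt{A_{12}A_{21}}$.

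We first collect three facts. The derivative $H'(z)=4\sin z\,(z\sin z+\cos z-1)$ shows that $H$ rises from $H(0)=0$ to a maximum located in $(2,2.7)$, falls to $H(\pi)=\pi^2-8>1.869$, and rises again up to $z=2\pi$. Moreover $H\ge z^2-z-8$. Hence $H>0$ for $z>0$, and $M_i>0$. The values
\[
H(1)>0.376,\quad H(1.5)>1.30,\quad H(\pi)>1.869,\quad H(3.34)>2.05,\quad H(3.5)>2.57
\]
give $H\ge z^2/6$ on the successive intervals with end points $1$, $1.5$, $2.7$, $3.34$, $3.5$, $3.9$. Beyond $3.9$ the quadratic bound does the same. Thus
\begin{equation}\label{e:H}
H(z)\ge z^2/6\qquad(z\ge1).
\end{equation}

Next, let $a(z)\equiv12[1-\sinc^2(z/2)]/z^2$. For $z^2\le22$, comparison of the alternating series gives $a\ge1-z^2/30+z^4/1680-z^6/151200\ge e^{-z^2/30}$. Since $r^2+\rho^2=1-2P\le0.6124$,
\begin{equation}\label{e:A}
\sqrt{A_{12}A_{21}}=\frac{k^2P}{12}\sqrt{a(kr)a(k\rho)}\ge P\,E(k),\qquad E(k)\equiv\frac{k^2}{12}e^{-0.0103k^2},
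\end{equation}
for $k\le2\pi$, and $E$ increases in this range. The function $1-\sinc^2(z/2)$ increases up to $z=2\pi$. Beyond that it exceeds $0.95$, which is more than its value at $2\pi\rho$. So $\sqrt{A_{12}A_{21}}\ge PE(2\pi)$ for $k\ge2\pi$.

Third, we write the difference of cosines in Eq.~(\ref{e:allk}) as an integral and obtain
\begin{equation}\label{e:B}
B_{ij}=2k\int_0^1g_{ij}(v)\sin kv\,dv,\qquad g_{ij}(v)\equiv\tfrac12\bigl[v^2-(v-r_j)_+^2/r_i^2\bigr]\ge0 .
\end{equation}

{\it The range $k\le4$.} Put $t=k^2$. By (\ref{e:B}), $B_{ij}=t\,r_j(2+r_j)\beta_{ij}/12$, where $\beta_{ij}$ is the average of $\sinc kv$ with the normalized weight proportional to $vg_{ij}(v)$. With $\varphi(z)\equiv\sqrt{2H(z)}/z^2$, our claim becomes
\begin{equation}\label{e:claim}
\sqrt{1+6/P}\,\sqrt{\beta_{12}\beta_{21}}<24P\,\varphi(kr)\varphi(k\rho)+\sqrt{a(kr)a(k\rho)} .
\end{equation}

We have
\[
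\varphi^2=\sum_{n\ge0}(-1)^n\,\frac{2\,[(2n+1)2^{2n+3}+4]}{(2n+4)!}\,s^n,\qquad s\equiv z^2 .
\]
For $s\le8.7$, which covers $z\le4\rho$, truncation after $n=5$ gives a lower bound. It follows that
\[
\varphi^2-\Bigl(1-\frac{5s}{36}+\frac{s^2}{200}\Bigr)^2\ge10^{-6}s^2\,(2654-588.7s+51.97s^2-2.068s^3).
\]
The cubic is decreasing and is positive at $s=8.7$. So $\varphi\ge1-5s/36+s^2/200>0$. Multiplying the bounds for $kr$ and $k\rho$ and dropping the positive $t^4$ term, we find
\[
\varphi(kr)\varphi(k\rho)\ge1-\tfrac5{36}(1-2P)t+\Bigl[\tfrac{25}{1296}P^2+\tfrac{1-4P+2P^2}{200}\Bigr]t^2-\tfrac{P^2(1-2P)}{1440}t^3 .
\]
The $P$ derivative of the right-hand side is at least $t\,(0.277-0.0087t-0.00012t^2)$, which is positive for $0<t\le16$. We may therefore put $P=0.1938$ and get
\[
\varphi(kr)\varphi(k\rho)\ge\Phi\equiv1-0.0851t+0.00222t^2-1.6\times10^{-5}t^3 .
\]

The last term of (\ref{e:claim}) is at least $1-0.0103t$, which exceeds $\Phi$. The definition of $\lambda_c$ is equivalent to $\sqrt{1+6/P_c}=24P_c+1$. Since $P\ge P_c$ and $24P_c<5$, it is enough to show that $\sqrt{\beta_{12}\beta_{21}}<(5\Phi+1-0.0103t)/6$. This in turn follows from
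\begin{equation}\label{e:goal}
\sqrt{\beta_{12}\beta_{21}}<1-0.0727t+0.00185t^2-1.34\times10^{-5}t^3 .
\end{equation}

The right-hand side of (\ref{e:goal}) exceeds $0.25$ for $t\le16$. If both $\beta_{ij}$ are negative we are done, because $\sinc z>-0.22$. If both are positive, their geometric mean is at most $\langle\sinc kv\rangle$, where the brackets refer to the mean of the two normalized weights. Direct integration gives
\[
\langle v^2\rangle=\frac7{10}-\frac P5-\frac1{6+P},\qquad
\langle v^4\rangle=\frac{10-5P+P^2}{14}-\frac{15}{7(6+P)} .
\]
Both decrease with $P$. Hence $\langle v^2\rangle\ge0.49$, $0.2866\le\langle v^4\rangle\le0.302$, and $\langle v^6\rangle\ge\langle v^4\rangle^{3/2}>0.153$. For $z\le4$ we have $\sinc z\le1-z^2/6+z^4/120-z^6/6480$, so
\[
\langle\sinc kv\rangle\le1-0.0816t+0.00252t^2-2.3\times10^{-5}t^3 .
\]
The right-hand side of (\ref{e:goal}) is larger than this by $t\,(0.0089-0.00067t+9.6\times10^{-6}t^2)$. The bracket decreases on $[0,16]$ and is positive at $t=16$. This proves (\ref{e:goal}).

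{\it The range $k\ge4$.} The inequality of the means gives $\sqrt{B_{12}B_{21}}\le|T|/\sqrt P$, where
\[
T\equiv\tfrac12(rB_{12}+\rho B_{21})=k\int_0^1G(v)\sin kv\,dv,\qquad G\equiv rg_{12}+\rho g_{21}.
\]
Here $G(0)=G(1)=0$ and $0\le G\le v^2/2$. The derivative $G'$ is concave and vanishes at $0$. Therefore $G/v^2$ is nonincreasing, and $G$ has a single maximum. Its value is $G_*=P/[2(1-P)]$, attained at $v_*=1-P/(1-P)\in[2/3,0.76]$. An integration by parts gives $|T|\le2G_*$ for all $k$.

For $4\le k\le2\pi$, the sine has one positive lobe, $v<\pi/k$, and one negative lobe. Suppose first that $T>0$. The positive lobe gives $k^2T\le(\pi^2-4)/2$, so $k^2\sqrt{B_{12}B_{21}}<6.67$. On the other hand $kr>1$ and $k\rho\ge2$, and $H(2)>H(\pi)$. Thus
\[
k^2Y\ge4\sqrt{H(1)H(\pi)}+16PE(4)>6.85 ,
\]
as required.

Now suppose that $T\le0$. The negative lobe gives $|T|\le G_*(1+\cos k)$. If $k\ge3\pi/2$, then $G\ge G_*v^2/v_*^2$ on the positive lobe, which therefore contributes at least $G_*(\pi^2-4)/(kv_*)^2>G_*/4$. In that case $|T|\le G_*(3/4+\cos k)$.

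In all remaining cases we combine these bounds with
\[
\frac{\sqrt{B_{12}B_{21}}}P\le\frac{|T|/G_*}{2\sqrt P(1-P)}\le1.41\,\frac{|T|}{G_*},\qquad
\frac YP\ge\frac23+E\bigl(\min\{k,2\pi\}\bigr).
\]
The second inequality follows from (\ref{e:H}) and (\ref{e:A}). The result is
\[
\begin{array}{c|cccc}
k&[4,4.9]&[4.9,5.5]&[5.5,2\pi]&[2\pi,\infty)\\ \hline
|T|/G_*\le&1.19&1.46&1.75&2\\
\sqrt{B_{12}B_{21}}/P\le&1.68&2.06&2.47&2.82\\
Y/P\ge&1.79&2.22&2.51&2.85
\end{array}
\]
In each column the last entry exceeds the one above it. This completes the proof of (B).

\section{Stationary bands}
\label{a:bands}

We take ${\bf k}$ along $y$ and use $\nu=N_1/N_2$ as a parameter, at fixed $N_2$. The elements of $L$ are entire functions of $k$. For $\lambda>\lambda_c$ and $k$ in some interval $[0,k_1)$, the quadratic $k^{-4}\det L(k,\nu)$ has two simple positive zeros in $\nu$, both analytic in $k$. Let $\nu(k)$ be either of them.

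For an integer $l\ge2$, the analytic function $\det L(lk,\nu(k))$ cannot vanish identically. Otherwise $\nu(lk)=\nu(k)$ for small $k$, and $\nu(k)$ would be constant. Then $\det L(k,\nu(0))$ would vanish for all $k$. This is impossible, because $L$ tends to a positive diagonal matrix as $k\to\infty$ by the Riemann--Lebesgue lemma. Apart from countably many $k<k_1$, all higher harmonics of $k$ therefore have an invertible $L$ at $\nu=\nu(k)$.

Fix such a $k$ and write $n_i=N_i[1+h_i(y)]$. We let the $h_i$ be even functions of period $2\pi/k$ with zero mean and absolutely summable Fourier coefficients. The right-hand side of Eq.~(\ref{e:kin}), divided by $N_i$, is then a smooth map $F(h,\nu)$ of this Banach space into itself, and $F(0,\nu)=0$. Its derivative at $h=0$ multiplies the $l$th harmonic by $-\gd L(lk,\nu)$. At $\nu=\nu(k)$, the inverses of these matrices are uniformly bounded for $l\ge2$. The matrix $L(k)$ has rank one, since its trace is positive. So the derivative has a one-dimensional kernel, spanned by $h^0\cos ky$, and a range of codimension one.

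The theorem of Crandall and Rabinowitz~\cite{CR} states that in this situation a curve of solutions $h=\epsilon h^0\cos ky+O(\epsilon^2)$, $\nu=\nu(k)+O(\epsilon)$ exists, provided that $(\partial_\nu L)h^0$ is not in the range of $L(k)$. For a $2\times2$ matrix of rank one, this condition is equivalent to $\partial_\nu\det L\ne0$. It holds because the zero is simple. The densities are positive for small $\epsilon$. Finally, $h^0_1/h^0_2=-N_2B_{12}/(N_1M_1+N_2A_{12})$ is negative for small $k$. This proves (C).

\section{Large viscous length}
\label{a:large}

By (\ref{e:bounds}) and (\ref{e:single}), $\Delta_{ij}/(\kappa\St_iR_{ij})$ stays bounded and tends to $f(u)$ as $\St\to\infty$.

To prove (D)(ii), fix $\lambda$ and take any sequence with $\St\to\infty$ and wave numbers $k>0$. It suffices to show that $M_i>0$ and (\ref{e:stab}) hold eventually along a subsequence. We may thus assume that $\theta\equiv k\,\St$ has a limit, finite or infinite.

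If the limit is finite, dominated convergence shows that each $A_{ij}/\theta^2$ has a positive limit. With $\psi\equiv kp_{ij}\Delta_{ij}=O(\theta)$,
\[
B_{ij}-A_{ij}=2\int_0^{R_{ij}}b\,\bigl[\sin kb\,\sin\psi-(1-\cos kb)(1-\cos\psi)\bigr]\,db=O(k\theta)=o(\theta^2).
\]
Hence $M_i\simeq2A_{ii}>0$ and $B_{12}B_{21}\simeq A_{12}A_{21}$, and (\ref{e:stab}) holds.

If $\theta\to\infty$, we remove small neighborhoods of $u=0$, $u=1$ and the zeros of $f''$. On the remaining intervals Eq.~(\ref{e:single}) applies, and the phases $\psi$ and $kb+\psi$ have second derivatives of order $\theta$. By van der Corput's lemma, the integrals of their cosines tend to zero. Therefore
\[
A_{ij}\to R_{ij}^2,\qquad B_{ij}=R_{ij}^2\,\chi(kR_{ij})+o(1),\qquad\chi(z)\equiv2\int_0^1u\cos zu\,du .
\]
The function $\chi$ is continuous, satisfies $-1<\chi\le1$, and vanishes at infinity. So $\inf\chi>-1$, the $M_i$ stay above a positive constant, and $|B_{12}|,|B_{21}|\le R^2+o(1)$. Again (\ref{e:stab}) holds.

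To prove (D)(iii), take a sequence with $\lambda\to\infty$, so that $P\simeq1/\lambda$. We may assume that $\St$ is bounded or tends to infinity. From $K_i=\frac12\int b\,[(b+\Delta_{ii})^2-b^2]\,db$ and (\ref{e:bounds}) we have
\begin{equation}\label{e:Kb}
2r_i^4\le K_i\le2r_i^4(1+2\St_i^2),\qquad J\ge R^4/12 .
\end{equation}
If $\St$ is bounded, then $K=O(R^4/\lambda)$. So $J>K$ and $4PJ^2>K^2$ for large $\lambda$, and (\ref{e:crit}) is satisfied. If $\St\to\infty$, we use $\int_0^1uf^2du=1/24$, $\int_0^1u^2f\,du=\pi/32$ and $\kappa\to1$ to obtain
\[
I\simeq\frac{R^4\St^2}{24},\qquad J\simeq\frac{\pi R^4\St}{32},\qquad K\simeq\frac{R^4\St^2}{3\lambda}.
\]
The term $4PJ^2$ is now negligible against $2PIJ$. Condition (\ref{e:crit}) thus compares $2PIJ\simeq\pi R^8\St^3/384\lambda$ with $2PIK+K^2\simeq5R^8\St^4/36\lambda^2$. Their ratio is asymptotic to $\St_c/\St$, which proves the claim.

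\section{The two simulated viscosities}
\label{a:runs}

In the units of Ref.~\cite{Santra}, $r_1=7/8$, $\gd=0.01$ and $e=0.8$, and we take $m_1=r_1^2$. The viscosities $\eta=0.01$ and $0.001$ then give $\St=0.0836$ and $0.836$. We now measure lengths in units of $r_1$, so that $R=5$ and $\kappa=20/17$ for unlike pairs. For $N_1/N_2=20$, Eq.~(\ref{e:detD}) reads
\[
Q\equiv\frac{\det D}{N_1N_2}=K_1K_2+I\,(0.8K_1+0.032K_2-0.32J)-0.64J^2 .
\]

For $\eta=0.01$, (\ref{e:Kb}) gives $K_1<2.03$, $K_2<627$ and $J>52$. The bound (\ref{e:bounds}) with $C<1.0035$ gives $I\le625\kappa^2(C^2/2-2C/3+1/4)<74$. Hence $Q<1273+374-1730<0$, and long waves grow.

For $\eta=0.001$ we have $K_1\ge2$ and $\St_2>3.342$. In $K_2$ we use the first lower bound of (\ref{e:bounds}) for $u<0.4$ and the second one for $u>0.4$. This gives
\[
K_2\ge2048\Bigl[\frac{\pi\St_2}{16}+\frac{\St_2^2}{24}+\int_0^{0.4}u\bigl[1-(u+\St_2u^2)^2\bigr]du\Bigr]>2400 .
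\]
Moreover $C(0.836)<1.2$, so $J\le625\kappa\,(C/3-1/4)<111$. The Cauchy--Schwarz inequality gives $I\ge4J^2/625$. The coefficient of $I$ in $Q$ is positive, and therefore
\[
Q\ge4800-0.13824J^2-0.002048J^3>290 .
\]
In this case long waves decay.

\end{document}
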